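# A short proof of the normal form for semiclassical wells on phase space loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleporte and Vũ Ngọc proved that a one-dimensional semiclassical operator whose principal symbol has a non-degenerate minimum along a loop is microlocally unitarily equivalent to $b_0+g_h(hD_\theta)^2+hV_h(\theta)$ on the circle. We give a short proof from the Weyl calculus and stationary phase. The conjugating operator is an explicit superposition of Gaussians, corrected by one pseudodifferential factor. The same formula works for every loop, in the plane or in the cylinder.

## 1. The theorem

Let $X=\mathbb R$ or $X=S^1=\mathbb R/2\pi\mathbb Z$. Let $P$ be the Weyl quantization on $X$ of a real symbol $p\sim p_0+hp_1+\cdots$ in a standard class $S(m)$. Assume that $p_0$ has a *non-degenerate well* on a smooth embedded loop $\gamma\subset T^*X$. This means that $p_0=b_0$ on $\gamma$, that $p_0\ge b_0$ near $\gamma$, and that the transverse second derivative of $p_0$ vanishes nowhere on $\gamma$.

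Orient $\gamma$ clockwise if it is contractible, and with winding number $+1$ otherwise. Put
$$I_0=\frac1{2\pi}\int_\gamma \xi\,dx,\qquad \mathcal A_r=\{(\theta,I)\in T^*S^1:\ |I-I_0|<r\}.$$
The number $I_0$ is the first Bohr–Sommerfeld invariant of $\gamma$. For a contractible loop, $2\pi I_0$ is the enclosed area.

**Theorem** (Deleporte–Vũ Ngọc [DV]). *There exist $\epsilon>0$, a neighbourhood $\Omega$ of $\gamma$, and a uniformly bounded Fourier integral operator $U:L^2(X)\to L^2(S^1)$ with the following properties.*

1. *$U$ is microlocally unitary from $\Omega$ to $\mathcal A_\epsilon$: we have $U^*U=1$ microlocally on $\Omega$ and $UU^*=1$ microlocally on $\mathcal A_\epsilon$.*
2. *With $D_\theta=-i\partial_\theta$,*
$$UPU^*=b_0+g_h(hD_\theta)^2+hV_h(\theta)+R,$$
*where $\|Ru_h\|=O(h^\infty)\|u_h\|$ whenever $WF_h(u_h)\subset\mathcal A_\epsilon$.*

*Here $V_h\sim V_0+hV_1+\cdots$ in $C^\infty(S^1)$ and $g_h\sim g_0+hg_1+\cdots$ in $C_c^\infty(\mathbb R)$ are real. The support of $g_h$ lies in a fixed compact set, and $g_0$ is a diffeomorphism from a neighbourhood of $I_0$ to a neighbourhood of $0$.*

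### Previous work

The only published proof I know is that of [DV, §§2–4]. It starts from action-angle coordinates near $\gamma$ and then takes four steps.

1. The coordinates are extended to a global Hamiltonian diffeomorphism, by gluing diffeomorphisms of the inside and outside of $\gamma$ and applying Moser's trick.
2. This diffeomorphism is quantized by a time-dependent Schrödinger propagator, and Egorov's theorem is applied.
3. The result is transferred to the circle. There are three topological cases and two auxiliary quantum maps, one built from Hermite functions and one unrolling the cylinder.
4. A classical Birkhoff normal form is proved, and its proof is repeated for operators with unitary exponentials.

One could replace steps 1–3 by the general theory behind the semiclassical action-angle theorem; see [CdV], [V, Theorem 4.3] and [HS, §2]. That theory rests on the global calculus of Fourier integral operators, with its action and Maslov holonomies.

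### What is new

The contribution here is the proof, which uses neither of these constructions.

Steps 1–3 are replaced by one formula, (3) below, and one stationary phase calculation (Lemma 1). The coordinates are never extended away from $\gamma$, so the topological cases disappear.

The operator $T$ given by (3) is not unitary, and we only need $T^*T$ to be elliptic. Hence no prefactor or Maslov index has to be computed. A single induction on symbols (Lemma 2) replaces step 4 and gives unitarity and the normal form together.

Formula (3) is a localized version of a classical ansatz [CF, HK]. Its phase is the one used in [RS] for global canonical transformations of $\mathbb R^{2d}$. The use of a complex phase to avoid patching goes back to [LSV, LS], and unitarizing by a symbol appears in [Ze]. The linear equation solved at each step of Lemma 2 is that of [DV, §3]. No result of these papers is assumed.

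## 2. Two textbook tools

### Weyl calculus [Z, Chapters 4 and 5]

An operator is *negligible* if its $L^2$ norm is $O(h^\infty)$. A *pseudodifferential operator* is an operator $F=\operatorname{Op}(f)+\text{negligible}$, where $f\sim\sum h^jf_j$ in some class $S(m)$. On the circle, symbols are periodic in $x$. Operators with symbols in $S(1)$ are uniformly bounded.

Write $\sigma(F)$ for the formal series $\sum h^jf_j$, and $\sigma_0(F)=f_0$. Adjoints correspond to complex conjugation of symbols. Composition corresponds to the associative product
$$f\#g=fg+\frac h{2i}\{f,g\}+\sum_{k\ge2}h^kB_k(f,g),\qquad \{f,g\}=f_\xi g_x-f_xg_\xi=H_fg,$$
where $B_k$ is bilinear in the $k$-th derivatives of $f$ and $g$.

We say that $F=0$ *microlocally on* a bounded open set $O$ if $\sigma(F)=0$ on $O$. Then $F\operatorname{Op}(\psi)$ is negligible for every $\psi\in C_c^\infty(O)$. As usual, the condition $WF_h(u_h)\subset O$ excludes escape to infinity: it means that $u_h=\operatorname{Op}(\psi)u_h+O(h^\infty)\|u_h\|$ for some such $\psi$.

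Fix a real even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. The *wave packet* at $w=(y,\eta)$ is
$$\varphi_w(x)=\chi(x-y)\exp\Big(\frac ih\eta(x-y)-\frac{(x-y)^2}{2h}\Big).$$
On the circle, differences such as $x-y$ are taken in $(-\pi,\pi]$; the cutoff keeps all expressions smooth.

The packet is microlocalized at $w$, in the following two standard senses:

- $\|F\varphi_w\|=O(h^\infty)$, locally uniformly for $w$ in any open set where $\sigma(F)=0$;
- $\langle F\varphi_w,\varphi_w\rangle/\|\varphi_w\|^2\to\sigma_0(F)(w)$. In particular, $F\ge0$ implies $\sigma_0(F)\ge0$.

### Stationary phase [H, Theorems 7.7.1 and 7.7.5]

Let $\Psi$ be smooth with $\operatorname{Im}\Psi\ge0$, and let $\mathsf a\sim\sum h^j\mathsf a_j$ be supported in a fixed compact set. Put
$$J=(2\pi h)^{-d/2}\int_{\mathbb R^d} e^{i\Psi(v)/h}\,\mathsf a(v;h)\,dv.$$
Call a real point $v$ *critical* if $\operatorname{Im}\Psi(v)=0$ and $d\Psi(v)=0$.

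- If the support of $\mathsf a$ contains no critical point, then $J=O(h^\infty)$.
- If $v_0$ is the only critical point and $\Psi''(v_0)$ is invertible, then
$$e^{-i\Psi(v_0)/h}J\sim\sum_j h^j(L_j\mathsf a)(v_0).$$
The $L_j$ are differential operators depending only on $\Psi$, and $L_0=\det(\Psi''(v_0)/i)^{-1/2}\ne0$.

If the data, including $v_0$, depend smoothly on parameters, these expansions are locally uniform. They can also be differentiated in the parameters. This follows by interpolation, since each derivative of the left side is bounded by a power of $1/h$.

## 3. Action-angle coordinates

We recall the classical construction. Take tubular coordinates $(\vartheta,\nu)$ with $\gamma=\{\nu=0\}$. By Taylor's formula, $p_0-b_0$ is $\nu^2$ times a smooth positive function. Hence $p_0=b_0+\lambda^2$ near $\gamma$, with $\lambda$ smooth and $\partial_\nu\lambda\neq0$. Choose the sign of $\lambda$ so that $H_\lambda$ follows the orientation of $\gamma$.

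For small $E$, the circle $\{\lambda=E\}$ is an orbit of $H_\lambda$, with a smooth period $2\pi\ell(E)>0$. Put $I=I_0+\int_0^\lambda\ell(E)\,dE$, and invert this relation as $\lambda=g_0(I)$. The orbits of $H_I=\ell(\lambda)H_\lambda$ have period $2\pi$. Let $\theta\in S^1$ be the time along them, measured from $\{\vartheta=0\}$. Then $\{I,\theta\}=1$.

For some $\epsilon>0$ we thus have a symplectic embedding $\kappa=(y,\eta):\mathcal A_{3\epsilon}\to T^*X$ with
$$p_0\circ\kappa=b_0+g_0(I)^2,\qquad g_0(I_0)=0,\qquad g_0'>0. \tag{1}$$

The form $\eta\,dy-I\,d\theta$ is closed. Its integral over $\{I=I_0\}$ is $\int_\gamma\xi\,dx-2\pi I_0=0$. So there is a single-valued real function $S$ on the annulus with
$$dS=\eta\,dy-I\,d\theta. \tag{2}$$
This is the only place where the value of $I_0$ matters.

## 4. Moving wave packets

Let each of $X,Y$ be $\mathbb R$ or $S^1$, and let $\mathcal D\subset T^*Y$ be open, with points $z=(\theta,I)$. Let $\kappa=(y,\eta):\mathcal D\to T^*X$ be a symplectic embedding satisfying (2). For a real $\rho\in C_c^\infty(\mathcal D)$, define $T:L^2(Y)\to C_c^\infty(X)$ by
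$$Tu=h^{-3/2}\int \rho(z)\,e^{iS(z)/h}\,\langle u,\varphi_z\rangle\,\varphi_{\kappa(z)}\,dz. \tag{3}$$
In words, $T$ decomposes $u$ into wave packets and moves each packet by $\kappa$.

Since $\kappa$ preserves area, $T^*$ has the same form, with data $\kappa^{-1}$, $-S\circ\kappa^{-1}$ and $\rho\circ\kappa^{-1}$. So the next lemma also applies with $T$ and $T^*$ exchanged.

**Lemma 1.** *There is a smooth nowhere vanishing function $\mu$ on $\mathcal D$ with the following property. For every pseudodifferential operator $F$ on $X$, the operator $T^*FT$ is pseudodifferential, with symbol in $S(1)$, and*

*(i) $\sigma_0(T^*FT)=\mu\rho^2\,\sigma_0(F)\circ\kappa$ on $\mathcal D$;*

*(ii) $\sigma(T^*FT)$ is supported in $\operatorname{supp}\rho\cap\kappa^{-1}(\operatorname{supp}\sigma(F))$.*

*In particular, taking $F=1$, the operator $T$ is uniformly bounded.*

**Proof.** Clearly $\|T\|=O(h^{-3/2})$, so negligible terms in $F$ can be dropped. Since wave packets are microlocalized, we may also cut off the symbol $f$ of $F$ outside a compact neighbourhood of $\kappa(\operatorname{supp}\rho)$. Up to a negligible error, $F$ then has kernel
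$$\frac{\chi(x-x')}{2\pi h}\int e^{i(x-x')\xi/h}f\Big(\frac{x+x'}2,\xi\Big)d\xi .$$
The kernel of $T$ is $h^{-3/2}\int e^{i\Phi/h}\rho(z)\chi(x-y)\chi(t-\theta)\,dz$, where
$$\Phi(x,t,z)=S+\eta(x-y)-I(t-\theta)+\tfrac i2(x-y)^2+\tfrac i2(t-\theta)^2.$$
By (2), $d_z\Phi=0$ wherever $x=y$ and $t=\theta$.

*The kernel of $T^*FT$.* It is
$$K(t,t')=\frac1{2\pi h^4}\int e^{i\Psi_0/h}\,\mathsf a\;dz\,dz'\,dx\,dx'\,d\xi,$$
with
$$\Psi_0=-\overline{\Phi(x,t,z)}+(x-x')\xi+\Phi(x',t',z').$$
The amplitude $\mathsf a$ is $\rho(z)\rho(z')f(\frac{x+x'}2,\xi)$ times cutoffs $\chi$, and has compact support.

Write $z'=(\theta',I')$ and $\kappa(z')=(y',\eta')$. The function $2\operatorname{Im}\Psi_0$ is a sum of four squares, and it vanishes exactly when
$$x=y,\qquad x'=y',\qquad t=\theta,\qquad t'=\theta'. \tag{4}$$
At such points $d_z\Psi_0=d_{z'}\Psi_0=0$. The remaining derivatives are
$$\partial_x\Psi_0=\xi-\eta+i(x-y),\qquad \partial_{x'}\Psi_0=\eta'-\xi+i(x'-y'),\qquad \partial_\xi\Psi_0=x-x'. \tag{5}$$
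At a critical point we therefore have $\kappa(z)=(x,\xi)=\kappa(z')$. Hence $z=z'$ and $t=t'$. It follows that $(1-\chi(t-t'))K(t,t')$ is the kernel of a negligible operator.

*The symbol.* By Fourier inversion, $\chi(t-t')K(t,t')$ is the kernel of $\operatorname{Op}(k)$, where
$$k(t_0,\tau)=\int\chi(s)\,K(t_0+\tfrac s2,\,t_0-\tfrac s2)\,e^{-is\tau/h}\,ds .$$
This is an integral in eight variables, so the factor $h^{-4}$ is the normalization required for stationary phase. Its phase is $\Psi=\Psi_0-s\tau$, with $t=t_0+s/2$ and $t'=t_0-s/2$. The new derivative is
$$\partial_s\Psi=\tfrac12(I+I')-\tau+\tfrac i2(t-\theta)-\tfrac i2(t'-\theta'). \tag{6}$$
Thus a point is critical exactly when
$$s=0,\qquad z=z'=(t_0,\tau),\qquad (x,\xi)=(x',\xi)=\kappa(t_0,\tau).$$
At this point $\Psi=0$, and all the cutoffs $\chi$ equal $1$ nearby.

*The Hessian is invertible.* We repeat the same elimination for the linearized equations. Let $v=(\delta z,\delta z',\delta x,\delta x',\delta\xi,\delta s)\in\mathbb C^8$ satisfy $\Psi''v=0$. Then
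$$0=\operatorname{Im}(\bar v\cdot\Psi''v)=|\delta x-\delta y|^2+|\delta x'-\delta y'|^2+|\tfrac12\delta s-\delta\theta|^2+|\tfrac12\delta s+\delta\theta'|^2,$$
so $v$ satisfies the linearization of (4).

The differentials of the functions (5) annihilate $v$. This gives $d\kappa(\delta z)=(\delta x,\delta\xi)=d\kappa(\delta z')$, and so $\delta z=\delta z'$. Then $\frac12\delta s=\delta\theta=\delta\theta'=-\frac12\delta s$, so these all vanish. Finally, (6) gives $\delta I=\delta I'=0$. Hence $v=0$.

*Conclusion.* On $\mathcal D$, stationary phase gives an expansion of $k$ in powers of $h$. Its leading term is (i), with $\mu=(2\pi)^3\det(\Psi''/i)^{-1/2}$. Its coefficients are derivatives of the amplitude at the critical point, so they satisfy (ii).

For $(t_0,\tau)\notin\operatorname{supp}\rho$ there is no critical point in the support of the amplitude, so $k=O(h^\infty)$ locally, with all derivatives.

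It remains to check uniformity at infinity. The function $k$ vanishes for $t_0$ outside a compact set. For large $|\tau|$, (6) gives $|\partial_s\Psi|\ge|\tau|/2$. Integration by parts in $s$ then shows that $k$ and its derivatives are $O((h/|\tau|)^\infty)$. So the expansion holds in $S(1)$. ∎

## 5. Unitarity and the normal form in one induction

In this section, all series are formal power series in $h$ with smooth coefficients on $\mathcal A_{2\epsilon}$, and $g_0$ is as in (1).

**Lemma 2.** *Let $N$ and $M$ be real series with leading terms $N_0>0$ and $M_0=g_0^2N_0$. Then there are a series $a$ with nowhere vanishing leading term, and real series $g=g_0(I)+hg_1(I)+\cdots$ and $V=V_0(\theta)+hV_1(\theta)+\cdots$, such that*
$$\bar a\#N\#a=1,\qquad \bar a\#M\#a=g^2+hV.$$

**Proof.** Both equations hold modulo $h$ with $a=N_0^{-1/2}$, $g=g_0$ and $V=0$. Suppose that, for some $j\ge1$,
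$$\bar a\#N\#a=1+h^j\alpha+O(h^{j+1}),\qquad \bar a\#M\#a=g^2+hV+h^jr+O(h^{j+1}).$$
The left sides are real, so $\alpha$ and $r$ are real. Replace $a$ by $a\#c$, where
$$c=\exp\big(ih^{j-1}\beta-\tfrac12h^j\alpha\big)$$
and the real function $\beta$ is to be chosen.

All derivatives of $c$ are $O(h^{j-1})$. Also $\{\bar c,c\}=O(h^{2j-1})$, because $\{\beta,\beta\}=0$. Therefore, for every series $q=q_0+O(h)$,
$$\bar c\#c=1-h^j\alpha+O(h^{2j}),\qquad q\#c-c\#q=h^jc\,\{q_0,\beta\}+O(h^{j+1}).$$
Since $2j\ge j+1$, these give
$$\bar c\#q\#c=q+h^j\big(\{q_0,\beta\}-\alpha q_0\big)+O(h^{j+1}).$$

In the first equation $q_0=1$, so the error of order $h^j$ disappears, whatever $\beta$ is. In the second equation $q_0=g_0^2$, and the error of order $h^j$ becomes
$$r-\alpha g_0^2+2g_0g_0'\,\partial_\theta\beta. \tag{7}$$

Put $V_{j-1}(\theta)=r(\theta,I_0)$. The only zero of $g_0$ is the simple zero $I_0$, so
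$$r-\alpha g_0^2=V_{j-1}+2g_0w$$
for a smooth real function $w$. Set
$$g_j(I)=\frac1{2\pi}\int_0^{2\pi}w(\theta,I)\,d\theta,\qquad \beta(\theta,I)=\frac1{g_0'(I)}\int_0^\theta\big(g_j(I)-w(\vartheta,I)\big)\,d\vartheta .$$
Then $\beta$ is periodic in $\theta$, and (7) equals $V_{j-1}+2g_0g_j$. We absorb this by adding $h^{j-1}V_{j-1}$ to $V$ and $h^jg_j$ to $g$.

Both equations now hold modulo $h^{j+1}$. Step $j$ changes $a$, $g$ and $V$ by $O(h^{j-1})$, so every coefficient stabilizes. The modulus of the leading term of $a$ remains $N_0^{-1/2}$. ∎

## 6. Proof of the theorem

Define $T$ by (3), with $\kappa$ and $S$ from §3, $\mathcal D=\mathcal A_{3\epsilon}$, and $\rho=1$ on $\mathcal A_{2\epsilon}$. Put $\Omega=\kappa(\mathcal A_\epsilon)$. By Lemma 1 we may define
$$N=\sigma(T^*T),\qquad M=\sigma\big(T^*(P-b_0)T\big).$$
These series are real because the operators are symmetric. On $\mathcal A_{2\epsilon}$, the function $N_0=\mu$ does not vanish, and it is positive because $T^*T\ge0$. By (1), $M_0=g_0^2N_0$ there. So Lemma 2 provides $a$, $g$ and $V$.

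Multiply $a$ and $g$ by a real cutoff in $I$, equal to $1$ for $|I-I_0|\le\epsilon$ and supported in $|I-I_0|<2\epsilon$. Borel's lemma gives functions $a_h$, $g_h$, $V_h$ with the resulting expansions and with fixed compact supports, the last two being real. Define
$$A=\operatorname{Op}(a_h),\qquad U=(TA)^*.$$

**The normal form.** The Weyl symbol of $g_h(hD_\theta)^2+hV_h(\theta)$ is $g_h(I)^2+hV_h(\theta)$. So Lemma 2 says that, microlocally on $\mathcal A_\epsilon$,
$$UU^*=1,\qquad UPU^*=b_0+g_h(hD_\theta)^2+hV_h(\theta).$$
The remainder $R$ is uniformly bounded, and $R\operatorname{Op}(\psi)$ is negligible for every $\psi\in C_c^\infty(\mathcal A_\epsilon)$. This proves part 2 and half of part 1.

**Unitarity on $\Omega$.** Apply Lemma 1 with $T$ and $T^*$ exchanged. By (i), $\Pi=U^*U=T(AA^*)T^*$ is pseudodifferential, and $\sigma_0(\Pi)$ vanishes nowhere on $\Omega$. By (ii), the operator
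$$\Pi(\Pi-1)=T\,\big[A(UU^*-1)A^*\big]\,T^*$$
has zero symbol on $\Omega$. Dividing by $\sigma_0(\Pi)$ order by order gives $\sigma(\Pi)=1$ on $\Omega$. This completes part 1.

Lemma 1 also shows that $UFU^*$ is pseudodifferential for every $F$, with principal symbol $\sigma_0(F)\circ\kappa$ on $\mathcal A_\epsilon$. So $U$ has the Egorov property required of quantum maps in [DV, §4.1].

**$U$ is a Fourier integral operator.** Formula (3) presents $T$ as a Fourier integral operator with complex phase. We check that it is also one in the usual sense, with real phases generating $\kappa$.

Since $\partial_\theta\kappa\ne0$, a finite partition of unity lets us assume that $\rho$ is supported in a small disc on which either $(y,I)$ or $(\eta,I)$ are coordinates. We may then treat $x$ and $t$ as real variables and drop the cutoffs $\chi$, with negligible error. The Fourier transform of the kernel in $t$ is a Gaussian integral:
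$$\int T(x,t)e^{it\tau/h}dt=\frac{\sqrt{2\pi}}h\int\rho\,\exp\frac ih\Big(S+\eta(x-y)+\theta\tau+\tfrac i2(x-y)^2+\tfrac i2(\tau-I)^2\Big)dz.$$

Suppose that $(y,I)$ are coordinates. By (2), the critical point is $(y,I)=(x,\tau)$. The Hessian there has positive definite imaginary part, so it is invertible. The critical value $G=S+\theta I$ is real and satisfies $dG=\eta\,dy+\theta\,dI$, so it is a generating function of $\kappa$. Stationary phase and Fourier inversion give, up to a negligible error, the standard form
$$T(x,t)=\frac1{2\pi h}\int e^{i(G(x,\tau)-t\tau)/h}\,\mathsf b(x,\tau;h)\,d\tau,$$
with a compactly supported classical amplitude $\mathsf b$.

If $(\eta,I)$ are coordinates, take the Fourier transform in $x$ as well. The phase becomes
$$S-y\xi+\theta\tau+\tfrac i2(\xi-\eta)^2+\tfrac i2(\tau-I)^2,$$
and the same argument applies, with generating function $S-y\eta+\theta I$.

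Thus $T$ is a Fourier integral operator associated with $\kappa$. Composition with the pseudodifferential operator $A$ only changes the amplitudes. So $U=(TA)^*$ is a Fourier integral operator associated with $\kappa^{-1}$. ∎
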